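\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vp}{\varphi}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\RH}{\mathbb{RH}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Musielak-Orlicz-Hardy Spaces Associated with Operators:
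Exact Conditions for Atoms, Area Functions and Duality\footnotetext{2020
{\it Mathematics Subject Classification}. Primary 42B35; Secondary 42B30, 42B25, 46E30.
{\it Key words and phrases}. Musielak-Orlicz-Hardy space, Davies-Gaffney estimate,
tent space, atom, molecule, Lusin area function, dual space, reverse H\"older inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.8cm}
{\small {\bf Abstract}\quad
Let $\X$ be a metric space with a nonatomic doubling measure and $\vp$ a growth function.
Under a reverse H\"older condition on $\vp$, D.~Yang and S.~Yang characterized the space
$H_{\vp,L}(\X)$ by atoms, molecules and the Poisson area function, and identified its dual,
for every nonnegative self-adjoint operator $L$ with Davies-Gaffney estimates. We find
necessary and sufficient conditions on $\vp$ for each of the three characterizations to hold
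for all such $L$, together with the exact ranges of the order $M$ and the decay $\epsilon$ of
the atoms and molecules. The conditions are expressed by one function, which measures the cost
of dilating families of balls in $L^\vp(\X)$, and no Muckenhoupt condition is assumed.
We also find the exact condition for the duality with $\BMO^M_{\vp,L}(\X)$ whenever the area
function has sufficiently high order. For the heat area function this covers all growth
functions in dimensions at most four; in every dimension we settle the case
$\vp(x,t)=w(x)t^p$ with $w\in A_\infty$. The atomic, Poisson and duality theorems hold for three
different classes of weights.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}\label{s1}

Hardy spaces adapted to an operator take over the role of the classical ones when the heat
kernel is irregular or does not exist. For a nonnegative self-adjoint operator $L$ with
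Davies-Gaffney estimates on a doubling metric measure space $\X$, the space $H^1_L(\X)$ was
developed by Hofmann, Lu, Mitrea, Mitrea and Yan \cite{HLMMY}; see also \cite{AMR}.
Orlicz and weighted versions are due to Jiang and Yang \cite{JY} and to Bui and Duong \cite{BD}.

Using the growth functions $\vp$ of Ky \cite{Ky}, D.~Yang and S.~Yang \cite{YY} unified these
theories. Their space $H_{\vp,L}(\X)$ is defined by requiring the area function of
$t^2Le^{-t^2L}f$ to lie in $L^\vp(\X)$. Their main results \cite[Theorems 4.1, 5.1 and 5.2]{YY}
assume, in the notation of Section \ref{s2}, that
\begin{equation}\label{old}
\vp\in\mathbb A_\infty\cap\RH_{2/[2-I(\vp)]},\qquad
\min\{2M,\epsilon\}>n\Big[\frac{q(\vp)}{i(\vp)}-\frac12\Big].
\end{equation}
They assert that $H_{\vp,L}(\X)$ is characterized by $(\vp,M)$-atoms, by
$(\vp,M,\epsilon)$-molecules and by the Poisson area function, and that its dual is
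$\BMO^M_{\vp,L}(\X)$.

The reverse H\"older condition was later relaxed at the price of stronger bounds on the
semigroup \cite{BCKYY,YY2}. Under Davies-Gaffney estimates alone, the most general atomic and
molecular characterization that we know is that of Lin, Yang, Yang and Yuan \cite{LYYY}, for ball
quasi-Banach function spaces satisfying two maximal inequalities; see \cite{LZ} for local spaces.
The hypotheses in these works are sufficient conditions. Here we ask for which $\vp$, $M$ and
$\epsilon$ each conclusion of \cite{YY} is true for all $L$, with the atoms, molecules and BMO
norm left unchanged.

For $\tau>0$, define
\begin{equation}\label{omega}
\omega(\tau):=\sup
\frac{\big\|\big(\sum_jc_j\chi_{\tau B_j}/\mu(\tau B_j)\big)^{1/2}\big\|_{L^\vp}}
{\big\|\big(\sum_jc_j\chi_{B_j}/\mu(B_j)\big)^{1/2}\big\|_{L^\vp}},
\end{equation}
where the supremum runs over finite families of balls $B_j$ and numbers $c_j>0$. Put
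\begin{equation}\label{indices}
\alpha:=\inf_{0<\tau<1}\frac{\log\omega(\tau)}{\log(1/\tau)},\qquad
\beta:=\inf_{\tau>1}\frac{\log\omega(\tau)}{\log\tau},
\end{equation}
and let $\beta_0\le\beta$ be defined like $\beta$, using families that consist of one ball.
In place of $\vp\in\mathbb A_\infty$ we assume only that $\omega(2)<\infty$, which every growth
function satisfies. For nonatomic $\mu$, we prove the following.
\begin{enumerate}
\item[(I)] The atomic characterization holds for all $L$ if and only if
$\sup_{\tau\le1}\omega(\tau)<\infty$ and $2M>\beta$. The molecular characterization holds for all
$L$ if and only if, in addition, $\epsilon>\beta$ (Theorem \ref{t:atom}).
\item[(II)] The Poisson characterization holds for all $L$ if and only if $\alpha<1$
(Theorem \ref{t:area}).
\item[(III)] Suppose that $\alpha<2$. The duality holds for all $L$ if and only if $2M>\beta_0$ and,
for all balls $B$,
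\begin{equation}\label{D}
\int_B\bigg[\sup_{0<t\le r_B}\frac{\|\chi_{B(x,t)}\|_{L^\vp}}{\mu(B(x,t))}\bigg]^2d\mu(x)
\le C\,\frac{\|\chi_B\|_{L^\vp}^2}{\mu(B)}\tag{D}
\end{equation}
(Theorem \ref{t:dual}). If $\vp(x,t)=w(x)t^p$ with $w\in A_\infty$, then $\alpha<2$ is itself
necessary for the duality.
\end{enumerate}
The sufficiency statements hold for all doubling measures and contain the results under
\eqref{old}. The inequality $\alpha<2$ holds for every growth function if $n\le4$. In general it
says exactly that replacing $t^2Le^{-t^2L}$ by $(t^2L)^ke^{-t^2L}$ never changes the space. For the
space defined with $2k>\alpha$, the equivalence in (III) needs no further hypothesis. One case is
not fully decided: the duality for $k=1$ and general $\vp$ with $\alpha\ge2$. There we show, for
growth functions, only that it cannot hold uniformly over the multiples $c\vp$, $c>0$.

The three conditions are different. On $\R^n=\R^m\times\R^{n-m}$, let
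$\vp(x,t)=|x'|^{-\gamma}t^p$, where $x'\in\R^m$, $\gamma<m$ and $0<p\le1$. The first hypothesis in
\eqref{old} reads $\gamma<\gamma_0:=m(1-p/2)$. For large $M$, the exact ranges are
\[
\begin{array}{ll}
\text{atoms:}&\gamma<\gamma_0,\\[2pt]
\text{Poisson area function:}\quad&\gamma<\gamma_0+p,\\[2pt]
\text{duality:}&\gamma<\gamma_0+\min\{2p,(n-m)(1-p)\}.
\end{array}
\]

All necessity statements come from one multiplication operator $L_0$, which can imitate any finite
family of balls. They concern the whole Davies-Gaffney class; a particular operator may allow more.
For sufficiency in (I), we show that the boundedness of $\omega$ on $(0,1]$ improves itself, in the
spirit of Gehring's lemma \cite{Ge}. A random selection of atoms then passes from the square sums
in \eqref{omega} to ordinary sums.

We use the tent space method of \cite{CMS,Ru} and the construction of atoms from finite
propagation speed in \cite{HLMMY}. Changes of aperture were used to bound operators on tent spaces
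in \cite{HNP}, and their sharp cost was found by Auscher \cite{Au} and, with weights, by Martell
and Prisuelos-Arribas \cite{MP}. For divergence form operators, a Sobolev exponent already appears
in the sufficient conditions for Poisson square functions in \cite{AHM,MP}; compare Remark
\ref{r:old}. Condition \eqref{D} is a relative of the $D_r$ conditions of \cite{FPW}, and we use it
through a stopping time argument of the type in \cite{Le}.

Section \ref{s2} fixes the setting, and Section \ref{s3} contains the estimates that involve no
operator. The duality is treated in Section \ref{s4} and the characterizations in Section \ref{s5}.
Section \ref{s6} computes the conditions for weights.

We write $A\ls B$ if $A\le CB$ with $C$ independent of the functions, balls and summation parameters
involved, and $A\sim B$ if $A\ls B\ls A$. The mean of $h$ over $E$ is $\langle h\rangle_E$, and $q'$
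is the exponent conjugate to $q$.

\section{Preliminaries}\label{s2}

\subsection{Metric measure spaces}

Let $(\X,d)$ be a metric space and $\mu$ a Borel regular measure, positive and finite on balls,
such that $V(x,r):=\mu(B(x,r))$ satisfies
\[
V(x,\lambda r)\ls\lambda^nV(x,r)\qquad(\lambda\ge1)
\]
for some $n>0$. We call $\mu$ \emph{nonatomic} if points have measure zero. A ball $B$ is open and comes
with a center $x_B$ and a radius $r_B$. Put $U_0(B):=B$, $U_j(B):=2^jB\setminus2^{j-1}B$ and
$\X_+:=\X\times(0,\infty)$.

Let $\delta:=2^{-7}$. By \cite[Theorems 2.2 and 4.1]{HK}, there are finitely many dyadic systems with
the following properties. Each system is a nested sequence of Borel partitions of $\X$ into cubes
$Q$ of side length $\ell(Q)=\delta^k$, $k\in\Z$, with
$B(z_Q,c\ell(Q))\subset Q\subset B_Q:=B(z_Q,C\ell(Q))$. Every ball $B$ satisfies $B\subset Q\subset CB$
for a cube $Q$ of one of the systems. Unless we say otherwise, we work in one fixed system. We write
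$R\preceq Q$ if $R\subset Q$ and $\ell(R)\le\ell(Q)$, and maximality of cubes refers to this order. The
sets $W_Q:=Q\times(\delta\ell(Q),\ell(Q)]$ partition $\X_+$.

\subsection{Assumptions on operators $L$}

An \emph{operator} $L$ always means a nonnegative self-adjoint operator on $L^2(\X)$ such that
\[
\|\chi_Ee^{-tL}\chi_F\|_{2\to2}\le Ce^{-c\,d(E,F)^2/t}
\]
for all closed sets $E,F$ and $t>0$. Such an operator has finite propagation speed
\cite{CS,HLMMY}: there is $c_L>0$ such that $\chi_Em(t\sqrt L)\chi_F=0$ whenever $m$ is even, bounded and
continuous, $\widehat m$ is supported in $[-R,R]$, and $d(E,F)>c_LRt$.

An even $m\in C_b^N(\R)$ is within $CR^{-N}\|m\|_{C^N}$ of such a function; convolve it with a
dilate of an even kernel whose Fourier transform is smooth, compactly supported and equal to $1$
near $0$. Hence
\begin{equation}\label{off}
\|\chi_Em(t\sqrt L)\chi_F\|_{2\to2}\ls\|m\|_{C^N}\,[1+d(E,F)/t]^{-N}.
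\end{equation}
Put $\|h\|_{B,\gamma}:=\|[1+d(\cdot,x_B)/r_B]^\gamma h\|_2$. If $m$ is even and all its derivatives
are bounded, then \eqref{off} and a decomposition into annuli give
\begin{equation}\label{wt}
\|m(t\sqrt L)h\|_{B,\gamma}\ls\|h\|_{B,\gamma}\qquad(0<t\le r_B,\ \gamma\ge0).
\end{equation}
We also use the quadratic estimate
$\int_0^\infty\|m(t\sqrt L)h\|_2^2\frac{dt}t\le\|h\|_2^2\int_0^\infty|m(t)|^2\frac{dt}t$.

\subsection{Growth functions}

Throughout, $\vp:\X\times[0,\infty)\to[0,\infty)$ is measurable in $x$ and nondecreasing in $t$, vanishes
exactly at $t=0$, and $\vp(\cdot,1)$ is integrable on balls. It has uniformly upper type $1$ and lower
type $p$ for some $p\in(0,1]$:
\[
\vp(x,st)\ls s\,\vp(x,t)\quad(s\ge1),\qquad \vp(x,st)\ls s^p\vp(x,t)\quad(s\le1).
\]
Passing to the equivalent function $\int_0^t\vp(x,s)\frac{ds}s$, we may assume that $\vp$ is continuous
in $t$. Write
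\[
\vp(E,t):=\int_E\vp(x,t)\,d\mu,\qquad\varrho(f):=\int_\X\vp(x,|f|)\,d\mu,\qquad
\|f\|_\vp:=\inf\{\lambda>0:\varrho(f/\lambda)\le1\}.
\]
This quasi-norm satisfies Fatou's lemma and dominated convergence. For balls $B_j$ and $s_j>0$, put
\[
\Lambda(\{B_j,s_j\}):=\inf\Big\{\lambda>0:\sum_j\vp(B_j,s_j/\lambda)\le1\Big\}.
\]

We write $\vp\in\mathbb A_q$ or $\vp\in\RH_r$ if the weights $\vp(\cdot,t)$ satisfy the Muckenhoupt
$A_q$ condition or the reverse H\"older inequality of order $r$ uniformly in $t$. We call $\vp$ a
\emph{growth function} if $\vp\in\mathbb A_\infty:=\bigcup_q\mathbb A_q$. The indices $I(\vp)$, $i(\vp)$
and $q(\vp)$ are the infimum of the upper types, the supremum of the lower types and the infimum of
the $q$ with $\vp\in\mathbb A_q$. For a growth function, the set of $r\in(1,\infty)$ with $\vp\in\RH_r$ is
nonempty and open, and
\begin{equation}\label{Aq}
\vp(\tau B,t)\ls[\mu(\tau B)/\mu(B)]^q\vp(B,t)\qquad(\tau\ge1,\ q>q(\vp));
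\end{equation}
see \cite[Lemma 2.6]{YY}.

\begin{lemma}\label{l:basic}
{\rm(i)} $\vp(x,\sum_jt_j)\ls\sum_j\vp(x,t_j)$ and $\sum_{i\in\Z:\,2^i\le t}\vp(x,2^is)\ls\vp(x,ts)$.

{\rm(ii)} $\|\sum_j|f_j|\|_\vp^p\ls\sum_j\|f_j\|_\vp^p$.

{\rm(iii)} If $\sum_j\varrho(f_j/\lambda)\ls1$, then $\sum_j\|f_j\|_\vp\ls\lambda$.
\end{lemma}

\begin{proof}
Part (i) follows from the upper and the lower type, respectively. If
$\lambda^p=\sum_j\|f_j\|_\vp^p$, then $\varrho(f_j/\lambda)\ls(\|f_j\|_\vp/\lambda)^p$, which gives (ii).
In (iii) we have $\|f_j\|_\vp\ls\lambda$, so that
$1=\varrho(f_j/\|f_j\|_\vp)\ls\lambda\|f_j\|_\vp^{-1}\varrho(f_j/\lambda)$ for $f_j\ne0$.
\end{proof}

\subsection{The aperture function}

For a nonnegative Borel measure $\nu$ on $\X_+$, define
\[
\A\nu(x):=\bigg(\int_{\X_+}\frac{\chi_{B(y,t)}(x)}{V(y,t)}\,d\nu(y,t)\bigg)^{1/2},\qquad
\|\nu\|_T:=\|\A\nu\|_\vp.
\]
The function $\A\nu$ is lower semicontinuous and $\|\A\nu\|_2^2=\nu(\X_+)$. Let $D_\tau\nu$ be the image of
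$\nu$ under $(y,t)\mapsto(y,\tau t)$. Then
\begin{equation}\label{mono}
\A D_\tau\nu\ls(\tau'/\tau)^{n/2}\A D_{\tau'}\nu\qquad(\tau\le\tau').
\end{equation}
By \eqref{omega}, $\omega(\tau)$ is the supremum of $\|D_\tau\nu\|_T/\|\nu\|_T$ over finitely supported
$\nu\ne0$. In particular $\omega(\tau\tau')\le\omega(\tau)\omega(\tau')$.

\begin{definition}
The function $\vp$ is \emph{admissible} if $\omega(2)<\infty$.
\end{definition}

\begin{lemma}\label{l:adm}
If $\vp(2B,t)\ls\vp(B,t)$ for all $B$ and $t$, then $\vp$ is admissible. In particular, growth
functions are admissible.
\end{lemma}

\begin{proof}
Let $u=\sum_jc_j\chi_{B_j}$ and $v=\sum_jc_j\chi_{2B_j}$. Fix $t>0$, and put $w=\vp(\cdot,t)$ and
$O=\{u>t^2\}$. By the Vitali lemma, the union of the $2B_j$ with $w(B_j\cap O)>w(B_j)/2$ has $w$-measure at
most $Cw(O)$. The other balls satisfy $w(2B_j)\ls w(B_j\setminus O)$. Chebyshev's inequality gives
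\[
\vp(\{v>t^2\},t)\ls\int_\X\min\{1,u/t^2\}\vp(x,t)\,d\mu.
\]
Integrating against $dt/t$ and using both types, we get $\varrho(v^{1/2})\ls\varrho(u^{1/2})$.
\end{proof}

\emph{From now on $\vp$ is admissible.} Then $\omega$ is locally bounded, by \eqref{mono} and
submultiplicativity. Hence $\omega(\tau)\ls\tau^b$ on $[1,\infty)$ if $b>\beta$, and
$\omega(\tau)\ls\tau^{-b}$ on $(0,1]$ if $b>\alpha$. For a ball or a cube $E$, put
\[
\sigma(E):=\frac{\|\chi_E\|_\vp}{\mu(E)},\qquad\xi(E):=\frac{\|\chi_E\|_\vp}{\mu(E)^{1/2}}.
\]
Each of these takes comparable values on intersecting sets of comparable radius or side length. The
index $\beta_0$ is defined by the submultiplicative function $\sup_B\xi(\tau B)/\xi(B)$. With
$\sigma_Q^*:=\sup_{R\preceq Q}\sigma(R)\chi_R$, condition \eqref{D} is equivalent to
$\int_Q(\sigma^*_Q)^2d\mu\ls\xi(Q)^2$ for all cubes $Q$.

We call $\nu$ \emph{discrete} if it is a finite sum of point masses at points $(y_j,t_j)$ with
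$t_j\in2^\Z$. Restricting \eqref{omega} to discrete measures changes $\omega$ by a bounded factor.

\begin{lemma}\label{l:ap}
{\rm(i)} For every $\nu$ and $\tau>0$, we have $\|D_\tau\nu\|_T\ls\omega(\tau)\|\nu\|_T$ and
\begin{equation}\label{dyad}
\|\nu\|_T\sim\bigg\|\Big(\sum_Q\frac{\nu(W_Q)}{\mu(Q)}\chi_Q\Big)^{1/2}\bigg\|_\vp.
\end{equation}

{\rm(ii)} Let $b>0$. If $\|\sum_{k=0}^K4^{-bk}D_{2^k}\nu\|_T\ls\|\nu\|_T$ for all $K$ and all discrete
$\nu$, then $\beta<b$. The same bound with $D_{2^{-k}}$ implies $\alpha<b$.
\end{lemma}

\begin{proof}
Partition $\X_+$ into cells so small that, on each cell, $B(y,t)$ lies between the half and the double of a
fixed ball $B$, and $B(y,\tau t)$ between $\frac\tau2B$ and $2\tau B$. Concentrating the mass of each cell at
$(x_B,r_B)$ and using Fatou's lemma gives $\|D_\tau\nu\|_T\ls\omega(4\tau)\|\nu\|_T$. The same comparison with
the cells $W_Q$ gives \eqref{dyad}.

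For (ii), apply the hypothesis twice. The square of the sum contains the term $(K+1)4^{-bK}D_{2^K}$.
Thus $\omega(2^K)\ls K^{-1/2}2^{bK}$, which is less than $2^{bK}$ for large $K$. The other case is identical.
\end{proof}

\section{Musielak-Orlicz tent spaces}\label{s3}

Let $T^2:=L^2(\X_+,d\mu\,dt/t)$, and let $T_c$ consist of the $F\in T^2$ that vanish outside a set
$B\times[r,R]$ with $0<r<R$. We identify a function $F$ with the measure $|F|^2d\mu\,dt/t$ when writing
$\A F$, $\A D_\tau F$ or $\|F\|_T$. Integrals $\iint$ are taken with respect to $d\mu\,dt/t$.

\subsection{Atomic decomposition}

The following variant of the decomposition in \cite{CMS,Ru,YY} needs no Muckenhoupt condition.

\begin{theorem}\label{t:tent}
Let $\|\nu\|_T<\infty$. There are countably many balls $B_j$, numbers $s_j>0$ and disjoint Borel sets
$\Delta_j\subset B_j\times(0,r_{B_j}]$, whose union carries $\nu$, such that
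\[
\A(\nu|_{\Delta_j})\ls s_j,\qquad\nu(\Delta_j)\ls s_j^2\mu(B_j),\qquad
\Lambda(\{10B_j,s_j\})+\sum_js_j\|\chi_{B_j}\|_\vp\ls\|\nu\|_T.
\]
\end{theorem}

\begin{proof}
Let $u=\A D_{64}\nu$, $O_i=\{u>2^i\}$ and $\widehat O_i=\{(y,t):B(y,21t)\subset O_i\}$. Every point of the
support of $\nu$ lies in some $\widehat O_i$. No point lies in all of them, because $u$ is finite almost
everywhere. Let $\nu_i$ be the restriction of $\nu$ to $\widehat O_i\setminus\widehat O_{i+1}$.

If $O_{i+1}=\X$, then $\nu_i=0$. Otherwise, given $x$, choose $z\notin O_{i+1}$ with
$d(x,z)\le2d(x,\X\setminus O_{i+1})$. If $(y,t)\notin\widehat O_{i+1}$ and $d(x,y)<t$, then $d(z,y)<45t$. Hence
$\A\nu_i(x)\ls u(z)\le2^{i+1}$.

Suppose that $O_i\ne\X$. Take a maximal disjoint family of balls $B(x,d(x,\X\setminus O_i)/100)$, $x\in O_i$.
Their fivefold dilates $B_{i,k}$ cover $O_i$, and $\sum_k\chi_{10B_{i,k}}\ls\chi_{O_i}$. If
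$(y,t)\in\widehat O_i$ and $y\in B_{i,k}$, then $t\le r_{B_{i,k}}$. Split $\widehat O_i\setminus\widehat O_{i+1}$ into
sets $\Delta_{i,k}$ according to the first $k$ with $y\in B_{i,k}$, and give each set the height $2^i$. The
function $\A(\nu|_{\Delta_{i,k}})$ vanishes off $2B_{i,k}$, so $\nu(\Delta_{i,k})\ls4^i\mu(B_{i,k})$.

If some $O_i$ equals $\X$, then $\chi_\X\in L^\vp$, and $\X$ is bounded. Indeed, otherwise there would be balls
$B_k$ escaping to infinity with $4B_k$ containing a fixed ball. Then $\|\chi_{B_k}\|_\vp\to0$, contrary to
admissibility. Let $i_0$ be the largest index with $O_{i_0}=\X$. Since $\nu_{i_0}$ is finite, we can choose
$\operatorname{diam}\X<R_0<R_1<\cdots\to\infty$ with $\nu_{i_0}(\{t>R_l\})\le4^{i_0-l}\mu(\X)$. Put $R_{-1}=0$.
For $l\ge0$, use the part of $\X_+\setminus\widehat O_{i_0+1}$ where $R_{l-1}<t\le R_l$, with a ball of radius $R_l$
and the height $2^{i_0-l}$.

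In all cases,
$\sum_j\vp(10B_j,s_j/\lambda)\ls\sum_i\vp(O_i,2^i/\lambda)\ls\varrho(u/\lambda)$ for every $\lambda>0$. Since
$\|u\|_\vp\ls\|\nu\|_T$, Lemma \ref{l:basic}(iii) finishes the proof.
\end{proof}

\subsection{Sums of blocks}

\begin{proposition}\label{p:block}
Suppose that $\omega$ is bounded on $(0,1]$. Let $\tau\ge1$, and let $g_j$ vanish off $\tau B_j$ and satisfy
$\|g_j\|_2\le s_j\mu(B_j)^{1/2}$. Then
\[
\Big\|\sum_j|g_j|\Big\|_\vp\ls\omega(\tau)\Lambda(\{B_j,s_j\}).
\]
\end{proposition}

The proof uses the following self-improvement.

\begin{lemma}\label{l:geh}
Suppose that $\omega$ is bounded on $(0,1]$. There is $\eta\in(0,1)$ with the following property. For finitely many
$i\in\Z$, let $\Omega_i$ be the union of a finite family $\mathcal P_i$ of disjoint cubes. Let $K\in\N$, and let
$E_i\subset\Omega_i$ satisfy $\mu(E_i\cap P)\le4^{-K}\mu(P)$ for all $P\in\mathcal P_i$. Then
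\[
\Big\|\sum_i2^i\chi_{E_i}\Big\|_\vp\ls2^{-K(1+\eta)}\Big\|\sum_i2^i\chi_{\Omega_i}\Big\|_\vp.
\]
\end{lemma}

\begin{proof}
If functions $g_j$ vanish off cubes $R_j$, then
\begin{equation}\label{V}
\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_\vp\ls
\Big\|\Big(\sum_j\langle|g_j|^2\rangle_{R_j}\chi_{R_j}\Big)^{1/2}\Big\|_\vp.
\end{equation}
To see this, place the measure $|g_j|^2\mu$ at the level $t=\ell(R_j)$, and let $\nu$ be the sum. The right side is
comparable to $\|\nu\|_T$ by \eqref{dyad}. By Lebesgue differentiation,
$(\sum_j|g_j|^2)^{1/2}\ls\liminf_{\tau\to0}\A D_\tau\nu$ almost everywhere, and Fatou's lemma applies.

First assume that all $i$ lie in one residue class modulo $K$. For $1\le m\le K$, let $E_i^m$ be the union of the
cubes $R\preceq P\in\mathcal P_i$ with $\mu(E_i\cap R)>4^{-m}\mu(R)$. Then $E_i\subset E_i^1$ up to a null set. A
maximal such $R$ is not in $\mathcal P_i$, so comparison with its parent gives $\mu(E_i\cap R)\ls4^{-m}\mu(R)$.
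Consequently
\[
\mu(E_i^l\cap R)\le4^l\mu(E_i\cap R)\ls4^{l-m}\mu(R)\qquad(l\le m).
\]
Put $u_m=\max_i2^{i-m}\chi_{E_i^m}$, and let $I\subset\{1,\dots,m\}$. Apply \eqref{V} to the functions
$(\sum_{l\in I}4^{i-l}\chi_{E_i^l\cap R})^{1/2}$, where $R$ runs over the maximal cubes of $E_i^m$. This gives
$\|\max_{l\in I}u_l\|_\vp\ls(\#I)^{1/2}\|u_m\|_\vp$.

At each point, the nonzero values among $u_1,\dots,u_K$ are distinct powers of $2$. By parts (i) and (iii) of
Lemma \ref{l:basic},
\[
\sum_{l\in I}\|u_l\|_\vp\ls\big\|\max_{l\in I}u_l\big\|_\vp\ls(\#I)^{1/2}\|u_m\|_\vp.
\]
Taking $\#I=1$, we get $\|u_l\|_\vp\ls\|u_m\|_\vp$ for $l\le m$. Taking $I=\{m-J+1,\dots,m\}$, we then get
$\|u_{m-J}\|_\vp\ls J^{-1/2}\|u_m\|_\vp$. For a fixed large $J$ the constant is at most $1/2$. Hence
\[
\Big\|\sum_i2^i\chi_{E_i}\Big\|_\vp\ls\|u_1\|_\vp\ls2^{-K/J}\|u_K\|_\vp
\le2^{-K/J-K}\Big\|\sum_i2^i\chi_{\Omega_i}\Big\|_\vp.
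\]
Summing over the residue classes costs a factor $K^{1/p}$, so $\eta=1/(2J)$ works.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:block}]
We may assume that the family is finite, that $\Lambda(\{B_j,s_j\})=1$, and that
$\tau B_j\subset Q_j\subset C\tau B_j$ with all the cubes $Q_j$ in one system. Order them by nonincreasing side
length, and put
\[
v_j=s_j\Big[\frac{\mu(B_j)}{\mu(Q_j)}\Big]^{1/2},\qquad v=\sum_jv_j\chi_{Q_j},\qquad
h_j=\sum_{l\le j,\ Q_l\supset Q_j}v_l.
\]
The numbers $h_j$ with $x\in Q_j$ are the partial sums of $v(x)$.

\emph{Step 1: $\|\sum_j|g_j|\|_\vp\ls\|v\|_\vp$.}
Let $J_i=\{j:2^i<h_j\le2^{i+1}\}$ and $G_i=\sum_{j\in J_i}|g_j|$. Let $\mathcal P_i$ consist of the maximal $Q_j$
with $j\in J_i$, and let $\Omega_i$ be their union. Then
$\sum_{j\in J_i}v_j\chi_{Q_j}\le2^{i+1}$ and $\sum_i2^i\chi_{\Omega_i}\le2v$.

Choose $q\in(1,2)$ with $2/q<1+\eta$. We argue by duality as in \cite{GK}. For $h\ge0$ and $P\in\mathcal P_i$, with
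$\mathcal M$ the dyadic maximal operator,
\[
\int_PG_ih\,d\mu\le\sum_{j\in J_i,\,Q_j\subset P}v_j\mu(Q_j)\langle h^2\rangle_{Q_j}^{1/2}
\le2^{i+1}\int_P[\mathcal M(h^2)]^{1/2}d\mu\ls2^i\mu(P)^{1/q}\|h\|_{q'}.
\]
Thus, for a suitable $C$, the sets $E_{i,K}=\{G_i>C2^{i+2K/q}\}$ satisfy $\mu(E_{i,K}\cap P)\le4^{-K}\mu(P)$. Since
\[
G_i\ls2^i\chi_{\Omega_i}+\sum_{K\ge1}2^{i+2K/q}\chi_{E_{i,K}},
\]
the claim follows from Lemmas \ref{l:geh} and \ref{l:basic}(ii).

\emph{Step 2: $\|v\|_\vp\ls\omega(\tau)$.}
Form a random set $J$ by keeping each $j$ independently with probability $\theta_j=v_j/h_j$. Let
$v_J=\max_{j\in J}h_j\chi_{Q_j}$. If $v(x)>0$, the indices with $x\in Q_j$ and $h_j>v(x)/2$ satisfy
$\sum\theta_j\ge1/2$. So $v_J(x)\ge v(x)/2$ with probability at least $1-e^{-1/2}>1/3$.

The random variable $Z=\varrho(v\chi_{\{v_J\ge v/2\}}/\|v\|_\vp)$ therefore takes values in $[0,1]$ and has mean at
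least $1/3$. Hence $Z\ge1/6$ with probability at least $1/5$. By the upper type,
\[
\mathbb E\sum_{j\in J}\vp(B_j,s_j/\theta_j)=\sum_j\theta_j\vp(B_j,s_j/\theta_j)\ls1.
\]
By Markov's inequality there is a set $J$ with $\|v\|_\vp\ls\|v_J\|_\vp$ and
$\sum_{j\in J}\vp(B_j,s_j/\theta_j)\ls1$. For this set,
\[
\|v_J\|_\vp\le\bigg\|\Big(\sum_{j\in J}\frac{s_j^2\mu(B_j)}{\theta_j^2\mu(Q_j)}\chi_{Q_j}\Big)^{1/2}\bigg\|_\vp
\ls\omega(C\tau)\bigg\|\sum_{j\in J}\frac{s_j}{\theta_j}\chi_{B_j}\bigg\|_\vp\ls\omega(\tau).\qedhere
\]
\end{proof}

\subsection{Carleson measures}

Put $\|\nu\|_\C:=\sup_B\xi(B)^{-1}\nu(B\times(0,r_B])^{1/2}$. If $\{\Delta_j\}$ is the decomposition of $\nu$ in
Theorem \ref{t:tent}, then, for any measure $\nu'$,
\begin{equation}\label{pair}
\sum_j\nu(\Delta_j)^{1/2}\nu'(\Delta_j)^{1/2}\ls\|\nu'\|_\C\sum_js_j\|\chi_{B_j}\|_\vp\ls\|\nu\|_T\|\nu'\|_\C.
\end{equation}
In particular, $\iint|FG|\ls\|F\|_T\|G\|_\C$. Condition \eqref{D} gives the converse.

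\begin{proposition}\label{p:JN}
Assume \eqref{D}. If $G$ is square integrable on each $W_Q$ and $|\iint FG|\le\|F\|_T$ for all $F\in T_c$, then
$\|G\|_\C\ls1$.
\end{proposition}

\begin{proof}
We may assume that $G$ vanishes outside finitely many sets $W_R$. Put $G_R^2=\mu(R)^{-1}\iint_{W_R}|G|^2$. Fix a cube
$Q$ and $\lambda>0$. Call \emph{children} of $Q$ the maximal $P\preceq Q$ with
$\sum_{P\preceq R\preceq Q}G_R^2>\lambda^2$. Let $\mathcal T(Q)$ consist of the $R\preceq Q$ that lie below no child.

Set $\theta_R=1$ on $\mathcal T(Q)$. For each child $P$, choose $\theta_P\in[0,1]$ with
$\sum_{P\preceq R\preceq Q}\theta_R^2G_R^2=\lambda^2$. Set $\theta_R=0$ otherwise. By \eqref{dyad}, the function
$F=\sum_R\theta_R\overline G\chi_{W_R}$ satisfies $\|F\|_T\ls\lambda\|\chi_Q\|_\vp$. Hence
\[
\lambda^2\sum_P\mu(P)\le\sum_R\theta_RG_R^2\mu(R)=\iint FG\le C_1\lambda\sigma(Q)\mu(Q).
\]
Take $\lambda=2C_1\sigma(Q)$. Then the children cover at most half of $Q$, and
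$\sum_{R\in\mathcal T(Q)}G_R^2\mu(R)\le\lambda^2\mu(Q)$.

Start from a cube $Q_0$ and repeat the construction in each child. The selected cubes $Q$ contain pairwise disjoint
subsets of measure at least $\mu(Q)/2$. Therefore
\[
\iint_{Q_0\times(0,\ell(Q_0)]}|G|^2\ls\sum_{Q\text{ selected}}\sigma(Q)^2\mu(Q)
\le2\int_{Q_0}(\sigma_{Q_0}^*)^2d\mu\ls\xi(Q_0)^2.
\]
Every set $B\times(0,r_B]$ is covered by boundedly many such boxes of comparable size.
\end{proof}

\subsection{Testing on one cube}

For $a>0$ and a finite measure $m$, put
\[
I^a_Qm:=\sum_{R\preceq Q}\Big[\frac{\ell(R)}{\ell(Q)}\Big]^{2a}\frac{m(R)}{\mu(R)}\chi_R.
\]

\begin{proposition}\label{p:loc}
Let $\vp$ be a growth function. Suppose that, for all cubes $Q$ and finite measures $m$,
\begin{equation}\label{trace}
\varrho\big((I^a_Qm)^{1/2}\big)\ls\vp\big(Q,[m(Q)/\mu(Q)]^{1/2}\big).
\end{equation}
Then $\alpha<a$.
\end{proposition}

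\begin{proof}
Let $\nu$ be discrete, and let $m_Q$ be the projection of $\nu|_{W_Q}$ to $\X$. By \eqref{dyad},
\[
\Big\|\sum_{k\ge0}4^{-ak}D_{2^{-k}}\nu\Big\|_T\ls\Big\|\Big(\sum_QI^a_Qm_Q\Big)^{1/2}\Big\|_\vp.
\]
By Lemma \ref{l:ap}(ii), it suffices to bound the right side by $C\|\nu\|_T$. Apply Theorem \ref{t:tent} and
Lemma \ref{l:basic}(i), and cover each $B_j$ by boundedly many cubes of comparable size. It then suffices to prove
\begin{equation}\label{loc}
\varrho\Big(\Big(\sum_{Q\preceq P_0}I^a_Qm_Q\Big)^{1/2}\Big)\ls\vp(P_0,s)
\end{equation}
for a cube $P_0$, when $\A\nu\ls s$. This bound on $\A\nu$ gives $\sum_{Q\preceq P}m_Q(Q)\ls s^2\mu(P)$ for all $P$.

Let $w=\vp(\cdot,s)$. Starting from $P_0$, select principal cubes: the children of $P$ are the maximal $P'\preceq P$
with $\langle w\rangle_{P'}>2\langle w\rangle_P$. Then $\langle w\rangle_{P'}\ls\langle w\rangle_P$, and the reverse
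H\"older inequality gives
\[
\sum_Pw(P)\le2\int_{P_0}\mathcal M(w\chi_{P_0})\,d\mu\ls w(P_0).
\]
Fix a principal cube $P$. Let $\mathcal T$ consist of the $Q\preceq P$ that lie below no child, and put
$m=\sum_{Q\in\mathcal T}m_Q$. Then
\[
\sum_{Q\in\mathcal T}I^a_Qm_Q\le v+\sum_{P'}I^a_{P'}m,
\]
where $v$ collects the terms with $R\in\mathcal T$. Since $\langle w\rangle_R\le2\langle w\rangle_P$ on $\mathcal T$, we
have $\int vw\,d\mu\ls\langle w\rangle_Pm(P)\ls s^2w(P)$. Also $\vp(x,t)\ls(1+t^2/s^2)w(x)$. Thus
$\varrho(v^{1/2})\ls w(P)$ and, by \eqref{trace},
\[
\sum_{P'}\varrho\big((I^a_{P'}m)^{1/2}\big)\ls\langle w\rangle_P\sum_{P'}\big[\mu(P')+s^{-2}m(P')\big]\ls w(P).
\]
Summing over $P$ proves \eqref{loc}.
\end{proof}

\section{Musielak-Orlicz-Hardy spaces and their duals}\label{s4}

Let $\psi_1(z):=ze^{-z}$ and $\psi_a(z):=z^ae^{-z^2}$ for $a\in2\N$. For $f\in L^2(\X)$, put
\[
\Q_af(\cdot,t):=\psi_a(t\sqrt L)f,\qquad S_af:=\A(\Q_af).
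\]
By doubling, $S_2$ and $S_1$ are pointwise comparable to the heat and Poisson area functions of \cite{YY}.

\begin{definition}
Let $\widetilde H^{(a)}_{\vp,L}$ consist of the $f\in\overline{R(L)}$ with $\|S_af\|_\vp<\infty$, and let
$H^{(a)}_{\vp,L}$ be its completion. Thus $H_{\vp,L}(\X)=H^{(2)}_{\vp,L}$.
\end{definition}

\begin{definition}
Let $M\in\N$, $\epsilon>0$ and $\phi=L^Mb$ with $b\in\mathcal D(L^M)$. We call $\phi$ an
\emph{$(M,\epsilon)$-molecule of height $s$ on $B$} if
\[
\|(r_B^2L)^kb\|_{L^2(U_j(B))}\le2^{-j\epsilon}r_B^{2M}s\,\mu(B)^{1/2}\qquad(0\le k\le M,\ j\ge0).
\]
We call it an \emph{$M$-atom} if, in addition, all the $L^kb$ vanish off $B$.
\end{definition}

These are the $\lambda$-multiples of the atoms and molecules of \cite{YY}, with $|\lambda|=s\|\chi_B\|_\vp$. The
functional $\Lambda$ is then the one used there.

\subsection{Atoms, molecules and the synthesis operator}

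Fix $b_0>\max\{\beta,0\}$ and an integer $N>\max\{M,b_0+n/2\}$. Let $\Phi\ge0$ be a nonzero even Schwartz function
with $\widehat\Phi$ supported in $(-\frac1{2c_L},\frac1{2c_L})$. Put $\Psi(z):=z^{2N}\Phi(z)$ and
\[
\pi F:=\int_0^\infty\Psi(t\sqrt L)F(\cdot,t)\,\frac{dt}t.
\]
The operator $\pi$ is bounded from $T^2$ to $\overline{R(L)}$. On $\overline{R(L)}$ we have $\pi\Q_af=c_af$, where
$c_a=\int_0^\infty\Psi\psi_a\frac{dz}z>0$.

\begin{lemma}\label{l:pi}
{\rm(i)} If $F\in T^2$ vanishes off $B\times(0,r_B]$, then $\pi F$ is an $M$-atom on $2B$ of height
$C\|F\|_{T^2}\mu(B)^{-1/2}$.

{\rm(ii)} If $\alpha<a$, then $\|\Q_a\pi F\|_T\ls\|F\|_T$ for all $F\in T^2$.
\end{lemma}

\begin{proof}
For (i), take $b=\int_0^{r_B}t^{2M}(t^2L)^{N-M}\Phi(t\sqrt L)F(\cdot,t)\frac{dt}t$. The supports are controlled by finite
propagation speed. The dual of the quadratic estimate gives $\|L^kb\|_2\ls r_B^{2(M-k)}\|F\|_{T^2}$.

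For (ii), let $T_{t,s}=\psi_a(t\sqrt L)\Psi(s\sqrt L)$. The function $\psi_a(t|z|/s)\Psi(z)$ has $C^N$ norm
$O((t/s)^a)$ if $t\le s$. The function $\psi_a(|z|)\Psi(sz/t)$ has $C^N$ norm $O((s/t)^{2N})$ if $s\le t$. So
\eqref{off} gives
\[
\|\chi_ET_{t,s}\chi_{E'}\|_{2\to2}\ls\min\{(t/s)^a,(s/t)^{2N}\}\Big[1+\frac{d(E,E')}{\max\{s,t\}}\Big]^{-N}.
\]
Write $\Q_a\pi F=\sum_{k\in\Z}G_k$, where $G_k(\cdot,t)=\int_{2^{-k}t}^{2^{1-k}t}T_{t,s}F(\cdot,s)\frac{ds}s$. Let
$\lambda=\max\{1,2^{-k}\}$, $k_+=\max\{k,0\}$ and $\theta_k=\min\{2^{ak},2^{-2Nk}\}$. Splitting $F(\cdot,s)$ over the
annuli of $B(x,\lambda t)$ and applying the Cauchy-Schwarz inequality in $s$, we obtain
\[
\A D_\lambda G_k(x)\ls\theta_k\sum_{l\ge0}2^{-l(N-n/2)}\A D_{2^{l+k_+}}F(x).
\]
Therefore
\[
\|G_k\|_T\ls\omega(1/\lambda)\|D_\lambda G_k\|_T\ls\omega(1/\lambda)\theta_k2^{b_0k_+}\|F\|_T.
\]
Since $\alpha<a$ and $b_0<2N$, the coefficients decay geometrically as $k\to\pm\infty$. Apply Lemma \ref{l:basic}(ii).
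\end{proof}

\begin{lemma}\label{l:mol}
Let $a\in2\N$, and let $\phi$ be an $(M,\epsilon)$-molecule of height $s$ on $B$. Put
$\Gamma_j=2^jB\times(0,2^jr_B]$ for $j\ge0$, and $\Gamma_{-1}=\emptyset$. Then
\[
\|\chi_{\Gamma_j\setminus\Gamma_{j-1}}\Q_a\phi\|_{T^2}\ls2^{-j\min\{\epsilon,2M\}}s\,\mu(B)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $r=r_B$ and normalize $s\mu(B)^{1/2}=1$. The quadratic estimate handles $j\le1$, so it suffices to estimate
$\Q_a\phi$ outside $\Gamma_j$ for $j\ge1$. We have $\Q_a\phi(\cdot,t)=t^{-2M}\psi_{a+2M}(t\sqrt L)b$. Hence the region
$t>2^jr$ contributes $O(2^{-2Mj})$.

In the remaining region, $y\notin2^jB$. For $r<t\le2^jr$, split $b$ into its parts inside and outside $2^{j-1}B$. By
\eqref{off}, the $L^2(\X\setminus2^jB)$ norm of $\Q_a\phi(\cdot,t)$ is at most
\[
C(r/t)^{2M}\big[(t/2^jr)^{2M+1}+2^{-j\epsilon}\big].
\]
This contributes $O(2^{-2Mj}+2^{-j\epsilon})$. For $t\le r$, split $\phi$ in the same way, and use \eqref{off} for the inner part
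and the quadratic estimate for the outer part. The contribution is again $O(2^{-2Mj}+2^{-j\epsilon})$.
\end{proof}

\subsection{A test operator}

Suppose that $\mu$ is nonatomic. There is a Borel function $\kappa:\X\to2^\Z$ that takes every value on a set of
positive measure in every ball. To construct it, enumerate the pairs $(B,t)$, with $B$ in a countable base of balls and
$t\in2^\Z$. In the ball of the $l$-th pair, choose a ball $A_l$ so that $\mu(A_{l+1})\le\mu(A_l)/3$. Let $\kappa$
take the $l$-th value on $A_l\setminus\bigcup_{l'>l}A_{l'}$, and let $\kappa=1$ elsewhere. Define
\[
L_0f:=\kappa^{-2}f.
\]
This operator is nonnegative, self-adjoint and injective. Its semigroup preserves supports, so it satisfies the
Davies-Gaffney estimates.

For $f\in L^2(\X)$, let $\zeta_f$ be the image of $|f|^2\mu$ under $y\mapsto(y,\kappa(y))$. For $L=L_0$, the
substitution $t=\tau\kappa(y)$ gives
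\begin{equation}\label{S0}
(S_af)^2=\int_0^\infty\psi_a(\tau)^2(\A D_\tau\zeta_f)^2\,\frac{d\tau}\tau.
\end{equation}
Thus $S_af$ is monotone in $|f|$ and, by \eqref{mono},
\begin{equation}\label{low}
\|\zeta_f\|_T\le\Big\|\sum_{k\ge0}4^{-ak}D_{2^{-k}}\zeta_f\Big\|_T\ls\|S_af\|_\vp.
\end{equation}
Call $f$ \emph{simple} if it is bounded and vanishes outside a bounded set on which $\kappa$ takes finitely many
values. For such $f$, the functions $\A D_\tau\zeta_f$ with $\tau\le1$ are uniformly bounded and vanish off a fixed ball.
Since $\omega$ grows polynomially, it follows that $\|S_af\|_\vp<\infty$.

Let $(y_j,t_j)$ be finitely many points with $t_j\in2^\Z$, repetitions allowed, and let $\varepsilon>0$. Choose pairwise
disjoint subsets of $B(y_j,\varepsilon)\cap\{\kappa=t_j\}$ of positive measure. We call their $L^2$-normalized
indicators $e_j$ \emph{bumps at $(y_j,t_j)$}. If $\nu$ has mass $c_j$ at $(y_j,t_j)$ and $f=\sum_jc_j^{1/2}e_j$, then
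\begin{equation}\label{real}
\A D_{\tau/2}\nu\ls\A D_\tau\zeta_f\ls\A D_{2\tau}\nu\qquad\text{whenever }\tau\min_jt_j\ge2\varepsilon.
\end{equation}
We always take $\varepsilon$ as small as the finitely many balls under consideration require.

\subsection{Dual spaces}

Fix a ball $B_0$. Let $\mathscr S$ consist of the $h$ with $\|h\|_{B_0,\gamma}<\infty$ for all $\gamma$, and put
\[
\mathscr M:=\{L^Mb:\ b\in\mathcal D(L^M),\ L^kb\in\mathscr S\text{ for }0\le k\le M\}.
\]
A linear functional $g$ on $\mathscr M$ is \emph{continuous} if
$|g(L^Mb)|\le C_g\sum_{k=0}^M\|L^kb\|_{B_0,\gamma}$ for some $\gamma$. By \eqref{wt}, $(I-e^{-r^2L})^M$ maps
$\mathscr S$ into $\mathscr M$, and $h\mapsto g((I-e^{-r^2L})^Mh)$ is continuous on $\mathscr S$.

\begin{definition}
The space $\BMO^M_{\vp,L}$ consists of the continuous functionals $g$ on $\mathscr M$ for which
\[
\|g\|_{\BMO}:=\sup_B\frac{\mu(B)^{1/2}}{\|\chi_B\|_\vp}\
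\sup_{h\in L^2(B),\,\|h\|_2\le1}\big|g\big((I-e^{-r_B^2L})^Mh\big)\big|<\infty.
\]
We say that $(H^{(a)}_{\vp,L})^*=\BMO^M_{\vp,L}$ if $\mathscr M\cap\widetilde H^{(a)}_{\vp,L}$ is dense in
$H^{(a)}_{\vp,L}$ and agreement on this subspace defines an isomorphism between the two spaces of functionals.
\end{definition}

This is the norm of \cite{YY}. There $g$ is also required to act on molecules of finite decay; this follows from
\eqref{molpair} and \eqref{repr} below.

\begin{theorem}\label{t:dual}
Let $\vp$ be admissible, $a\in2\N$ and $M\in\N$.

{\rm(i)} If $\alpha<a$, $\beta_0<2M$ and \eqref{D} holds, then $(H^{(a)}_{\vp,L})^*=\BMO^M_{\vp,L}$ for every
operator $L$.

{\rm(ii)} If $\mu$ is nonatomic and $(H^{(a)}_{\vp,L_0})^*=\BMO^M_{\vp,L_0}$, then $\beta_0<2M$ and \eqref{D} holds.

{\rm(iii)} Suppose, moreover, that $\vp$ is a growth function and that the duality in {\rm(ii)} holds for all $c\vp$, $c>0$,
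with constants independent of $c$. Then $\alpha<a$.
\end{theorem}

The uniformity in (iii) is automatic for $\vp(x,t)=w(x)t^p$, since then $\|\cdot\|_{c\vp}=c^{1/p}\|\cdot\|_\vp$.

\begin{proof}[Proof of Theorem \ref{t:dual}(i)]
Write $\Q=\Q_a$ and $\widetilde H=\widetilde H^{(a)}_{\vp,L}$, and normalize $\Phi$ so that $c_a=1$. By Lemma \ref{l:pi},
$\pi(T_c)\subset\mathscr M\cap\widetilde H$. Truncating $\Q f$ and using dominated convergence, we see that $\pi(T_c)$ is
dense in $\widetilde H$. If $\phi$ is an $(M,\epsilon)$-molecule of height $s$ on $B$ and $\epsilon>\beta_0$, then Lemma
\ref{l:mol} gives
\begin{equation}\label{molpair}
\iint|G\,\Q\phi|\ls\|G\|_\C\,s\mu(B)^{1/2}\sum_{j\ge0}2^{-j\min\{\epsilon,2M\}}\xi(2^jB)
\ls\|G\|_\C\,s\|\chi_B\|_\vp.
\end{equation}

Let $\mathcal L$ be a bounded functional on $\widetilde H$. By Lemma \ref{l:pi}(ii),
$|\mathcal L(\pi F)|\ls\|\mathcal L\|\|F\|_T$. The Riesz theorem and Proposition \ref{p:JN} give $G$ with
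$\|G\|_\C\ls\|\mathcal L\|$ and $\mathcal L(\pi F)=\iint GF$ on $T_c$. By density, $\mathcal L(f)=\iint G\,\Q f$ on
$\widetilde H$. By \eqref{molpair}, the same formula defines a continuous functional $g$ on $\mathscr M$. For $h\in L^2(B)$,
\eqref{off} shows that $(I-e^{-r_B^2L})^Mh$ is an $(M,2M)$-molecule of height $C\|h\|_2\mu(B)^{-1/2}$ on $B$. Hence
$\|g\|_\BMO\ls\|\mathcal L\|$.

Conversely, let $g\in\BMO^M_{\vp,L}$, and let $B$ have radius $r$. Partition $\X$ into sets contained in balls $B'$ of
radius $r$ with $r$-separated centers. The number of these balls in $2^jB$ and the ratios $\xi(B')/\xi(B)$ grow at most
polynomially in $2^j$. So there is a fixed $\gamma$ such that
\[
|g((I-e^{-r^2L})^Mh)|\ls\|g\|_\BMO\,\xi(B)\|h\|_{B,\gamma}\qquad(h\in\mathscr S).
\]
All derivatives of the even function $\Theta(z)=[z^2(1+z^2)^{-1}(1-e^{-z^2})^{-1}]^M$ are bounded, and
$L^Mb=(I-e^{-r^2L})^Mh$ for $h=r^{-2M}\Theta(r\sqrt L)(I+r^2L)^Mb$. By \eqref{wt},
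\begin{equation}\label{star}
|g(L^Mb)|\ls\|g\|_\BMO\,\xi(B)\,r^{-2M}\sum_{k=0}^M\|(r^2L)^kb\|_{B,\gamma}.
\end{equation}
This and Lemma \ref{l:pi}(i) give $G$ with $g(\pi F)=\iint GF$ on $T_c$ and $\|G\|_\C\ls\|g\|_\BMO$. By \eqref{pair},
$f\mapsto\iint G\,\Q f$ is a functional on $\widetilde H$ of norm at most $C\|g\|_\BMO$.

It remains to prove that
\begin{equation}\label{repr}
g(\phi)=\iint G\,\Q\phi\qquad(\phi=L^Mb\in\mathscr M).
\end{equation}
This also shows that $g$ is determined by its values on $\pi(T_c)$, so that the two constructions are mutually inverse.
Let $\Xi(z)=\int_{|z|}^\infty\Psi\psi_a\frac{du}u$, an even Schwartz function with $\Xi(0)=1$. By \eqref{wt} and the
continuity of $g$, the identity $g(\pi F)=\iint GF$ extends to $F=\chi_{\{\varepsilon<t<R\}}\Q\phi$. Thus
\[
\iint_{\varepsilon<t<R}G\,\Q\phi=g(\Xi(\varepsilon\sqrt L)\phi)-g(\Xi(R\sqrt L)\phi).
\]
As $\varepsilon\to0$, the functions $\Xi(\varepsilon\sqrt L)L^kb$ converge to $L^kb$ in $L^2(\X)$ and stay bounded in every
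weighted norm. So they converge in $\mathscr S$, and the first term tends to $g(\phi)$. Apply \eqref{star} to
$\Xi(R\sqrt L)b$ and $B=B(x_{B_0},R)$. For $R\ge r_{B_0}$, \eqref{wt} bounds the second term by
$C\|g\|_\BMO\,\xi(B)R^{-2M}\|b\|_{B_0,\gamma}$. This tends to $0$ because $\beta_0<2M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dual}(ii)]
For simple $g$, put $\|g\|_*=\sup\{\int|fg|\,d\mu:\|S_af\|_\vp\le1\}$. By \eqref{low}, Cauchy-Schwarz and \eqref{pair},
\begin{equation}\label{gC}
\|g\|_*\ls\|\zeta_g\|_\C<\infty.
\end{equation}
By hypothesis, $f\mapsto\int fg\,d\mu$ agrees on simple functions with an element of $\BMO^M_{\vp,L_0}$ of norm at most
$C\|g\|_*$. Simple functions are dense in $L^2(B)$ and are preserved by $e^{-r^2L_0}$. Hence, for every ball $B$,
\begin{equation}\label{test}
\big\|\min\{1,r_B/\kappa\}^{2M}g\big\|_{L^2(B)}\ls\xi(B)\|g\|_*.
\end{equation}

\emph{Proof of \eqref{D}.} Let $\mathcal S$ be a finite family of cubes $R\preceq Q_0$ such that
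\begin{equation}\label{pack}
\sum_{R\in\mathcal S,\,R\preceq Q}\|\chi_R\|_\vp\ls\|\chi_Q\|_\vp\qquad(Q\in\mathcal S).
\end{equation}
Let $g=\sum_{R\in\mathcal S}\xi(R)e_R$, with bumps $e_R$ at $(z_R,\ell(R))$ supported in $R$. Given $f$ with
$\|S_af\|_\vp\le1$, put $s_R=[\zeta_f(W_R)/\mu(R)]^{1/2}$. Then $\|\max_Rs_R\chi_R\|_\vp\ls1$ by \eqref{dyad} and \eqref{low}.
Let $\mathcal P_i$ be the family of maximal $R\in\mathcal S$ with $s_R>2^i$. By \eqref{pack} and Lemma \ref{l:basic},
\[
\int|fg|\,d\mu\le\sum_Rs_R\|\chi_R\|_\vp\ls\sum_i\sum_{P\in\mathcal P_i}2^i\|\chi_P\|_\vp\ls1.
\]
So $\|g\|_*\ls1$, and \eqref{test} with $B=B_{Q_0}$ gives
\begin{equation}\label{sum}
\sum_{R\in\mathcal S}\sigma(R)^2\mu(R)\ls\xi(Q_0)^2.
\end{equation}

Disjoint families satisfy \eqref{pack} trivially. Hence $\mu(\{\sigma_Q^*>\lambda\})\ls\lambda^{-2}\sigma(Q)^2\mu(Q)$ for all $Q$
and $\lambda$, and therefore $\int_Q\sigma_Q^*\,d\mu\ls\|\chi_Q\|_\vp$.

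Now let $\mathcal S$ consist of all cubes that, for some $i\ge0$, are maximal among the $R\preceq Q_0$ with
$\sigma(R)\ge2^i\sigma(Q_0)$. Along a chain in $\mathcal S$, the ratios $\sigma(R)/\sigma(Q_0)$ lie in distinct dyadic
intervals. Thus $\sum_{R\in\mathcal S,\,R\preceq Q}\sigma(R)\chi_R\ls\sigma_Q^*$, and integration gives \eqref{pack} for all finite
subfamilies. Since $(\sigma_{Q_0}^*)^2\le4\sum_{R\in\mathcal S}\sigma(R)^2\chi_R$, condition \eqref{D} follows from \eqref{sum}.

\emph{Proof of $\beta_0<2M$.} Let $B=B(x,r)$ with $r\in2^\Z$. Put $\xi_k=\max_{0\le l\le k}\xi(2^lB)$ and $\xi_{-1}=0$. By
\eqref{D}, $\xi_k\sim\xi(2^kB)$. Let $c_k=\xi_k^2-\xi_{k-1}^2$ and $g=\sum_{k=0}^Kc_k^{1/2}e_k$, with bumps $e_k$ at
$(x,2^kr)$ supported in $B$.

If $\zeta_g$ charges $B'\times(0,r_{B'}]$, then $B'$ meets $B$ and $2^kr\le r_{B'}<2^{k+1}r$ for some $k\ge0$. The mass is
then at most $\xi_k^2\sim\xi(B')^2$. So $\|g\|_*\ls1$ by \eqref{gC}, and \eqref{test} gives
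\[
\sum_{k=0}^K2^{-4Mk}\xi(2^kB)^2\le2\sum_{k=0}^K2^{-4Mk}c_k\ls\xi(B)^2.
\]
Applying this twice, we get $(K+1)2^{-4MK}\xi(2^KB)^2\ls\xi(B)^2$. Hence $\beta_0<2M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dual}(iii)]
Fix a cube $Q$, and let $g\ne0$ be simple and vanish off $E=Q\cap\{\kappa=\ell(Q)\}$. By \eqref{test}, there is $f\ge0$,
vanishing off $E$, with
\[
\int f|g|\,d\mu=\|g\|_2^2,\qquad\|S_af\|_\vp\ls\xi(Q)\|g\|_2.
\]
By \eqref{low} and \eqref{dyad}, $\|f\|_2\ls\|g\|_2$. Put $Z=\{f>|g|/2\}$. Then
$\|g\|_2^2\le\frac12\|g\|_2^2+\|f\|_2\|g\chi_Z\|_2$, so $\|g\chi_Z\|_2\gs\|g\|_2$. Also
$\|S_a(g\chi_Z)\|_\vp\ls\xi(Q)\|g\|_2$. Repeat the argument with $g\chi_{E\setminus Z}$, and so on. The $L^2$ norms of the remainders
decrease geometrically, so Lemma \ref{l:basic}(ii) gives
\[
\|S_ag\|_\vp\ls\xi(Q)\|g\|_2.
\]

The constant here is the same for all $c\vp$, since the types and the bound in Lemma \ref{l:adm} do not depend on $c$.
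Take $s=\|g\|_2\mu(Q)^{-1/2}$ and $c=1/\vp(Q,s)$, so that $\|\chi_Q\|_{c\vp}=1/s$. We obtain $\varrho(S_ag)\ls\vp(Q,s)$. By
\eqref{S0}, $I^a_Q(|g|^2\mu)\ls(S_ag)^2$. Given a finite measure $m$, we can choose $g$ so that $|g|^2\mu$ agrees with $m$ on all
subcubes of $Q$ down to any prescribed generation. Hence \eqref{trace} holds, and Proposition \ref{p:loc} gives $\alpha<a$.
\end{proof}

\section{Equivalent characterizations of $H_{\vp,L}(\X)$}\label{s5}

\subsection{Atomic and molecular characterizations}

\begin{definition}
The \emph{$M$-atomic characterization} holds for $L$ if
\[
\|S_2f\|_\vp\sim\inf\Lambda(\{B_j,s_j\})\qquad\text{for all }f\in\overline{R(L)}.
\]
The infimum runs over all representations $f=\sum_j\phi_j$ in $L^2(\X)$ by $M$-atoms $\phi_j$ of height $s_j$ on $B_j$, and
is infinite if there is none. The \emph{$(M,\epsilon)$-molecular characterization} is defined in the same way.
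\end{definition}

As in \cite{HLMMY,LYYY}, the atomic and molecular spaces are then obtained by completion.

\begin{theorem}\label{t:atom}
Let $\vp$ be admissible, $M\in\N$ and $\epsilon>0$.

{\rm(i)} If $\omega$ is bounded on $(0,1]$ and $\beta<2M$, then the $M$-atomic characterization holds for every operator $L$.
If also $\beta<\epsilon$, then so does the $(M,\epsilon)$-molecular characterization.

{\rm(ii)} Let $\mu$ be nonatomic. If the $M$-atomic characterization holds for $L_0$, then $\omega$ is bounded on $(0,1]$ and
$\beta<2M$. If the $(M,\epsilon)$-molecular characterization holds for $L_0$, then, in addition, $\beta<\epsilon$.
\end{theorem}

\begin{proof}
(i) Let $f\in\widetilde H^{(2)}_{\vp,L}$, and apply Theorem \ref{t:tent} to $F=\Q_2f$. Since $F=\sum_jF\chi_{\Delta_j}$ in $T^2$,
we have $c_2f=\sum_j\pi(F\chi_{\Delta_j})$ in $L^2(\X)$. By Lemma \ref{l:pi}(i), this is an atomic representation with
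$\Lambda\ls\|S_2f\|_\vp$.

Conversely, let $f=\sum_j\phi_j$ be a molecular representation; for atoms take $\epsilon=2M$. Put $e=\min\{\epsilon,2M\}>\beta$.
By Lemma \ref{l:mol}, $S_2f\le\sum_{l\ge0}\sum_jg_{j,l}$, where $g_{j,l}$ vanishes off $2^{l+1}B_j$ and
$\|g_{j,l}\|_2\ls2^{-le}s_j\mu(B_j)^{1/2}$. Proposition \ref{p:block} gives
\[
\|S_2f\|_\vp^p\ls\sum_{l\ge0}[2^{-le}\omega(2^{l+1})]^p\Lambda(\{B_j,s_j\})^p\ls\Lambda(\{B_j,s_j\})^p.
\]

(ii) Under either hypothesis, \eqref{low} gives
\begin{equation}\label{syn}
\|\zeta_f\|_T\ls\Lambda(\{B_P,s_P\})
\end{equation}
for finite sums $f=\sum_P\phi_P$ of atoms of height $Cs_P$ on $B_P$. A simple function $\phi$ supported in $B$ is an $M$-atom of
height $s$ for $L_0$, with $b=\kappa^{2M}\phi$, as soon as
\begin{equation}\label{crit}
\big\|\max\{1,\kappa/r_B\}^{2M}\phi\big\|_2\le s\mu(B)^{1/2}.
\end{equation}
Let $\nu$ be discrete, with masses $c_j$ at $(y_j,t_j)$, and let $K\in\N$. Denote the pieces given by Theorem \ref{t:tent} by
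$(\Delta_P,B_P,s_P)$; only finitely many carry mass.

\emph{Step 1: $\omega$ is bounded on $(0,1]$.} Let $f=\sum_jc_j^{1/2}e_j$, with bumps at $(y_j,2^{-K}t_j)$. Group the terms according
to the piece $\Delta_P$ that contains $(y_j,t_j)$. By \eqref{crit}, each group is an atom of height $Cs_P$ on $B_P$. So \eqref{real} and
\eqref{syn} give $\|D_{2^{-K}}\nu\|_T\ls\|\nu\|_T$.

\emph{Step 2: $\beta<2M$.} Let $\tilde\nu=\sum_{k=1}^K2^{-4Mk}D_{2^k}\nu$, and take
\[
f=\sum_j\sum_{k=1}^K2^{-2Mk}c_j^{1/2}e_{j,k},
\]
with bumps $e_{j,k}$ at $(y_j,2^kt_j)$. With the same grouping, each group is an atom of height $CK^{1/2}s_P$. Hence
\begin{equation}\label{spread}
\|\tilde\nu\|_T\ls K^{1/2}\|\nu\|_T.
\end{equation}

Next decompose $\tilde\nu$ into pieces $(\tilde\Delta_P,\tilde B_P,\tilde s_P)$. Put
$I_{j,P}=\{k\in\{1,\dots,K\}:(y_j,2^kt_j)\in\tilde\Delta_P\}$. With bumps $e_j$ at $(y_j,2^Kt_j)$, let
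\[
\phi_P=2^{-2MK}\sum_j(\#I_{j,P})\,c_j^{1/2}e_j.
\]
Let $k'$ and $k''$ be the least and the greatest element of a nonempty $I_{j,P}$. Then $r_{\tilde B_P}\ge2^{k''}t_j$. So the weight in
\eqref{crit} is at most $2^{2M(K-k'')}$ on the support of $e_j$. Moreover,
\[
(\#I_{j,P})\,2^{-2Mk''}\le(k''-k'+1)2^{-2Mk''}\le2^{-2Mk'}.
\]
The square of the left side of \eqref{crit} for $\phi_P$ is therefore at most
$\sum_j2^{-4Mk'}c_j\le\tilde\nu(\tilde\Delta_P)$, where $k'$ depends on $j$. Thus $\phi_P$ is an atom of height $C\tilde s_P$ on
$\tilde B_P$. Since $\sum_P\phi_P=K2^{-2MK}\sum_jc_j^{1/2}e_j$, we conclude from \eqref{syn} and \eqref{spread} that
\[
K2^{-2MK}\|D_{2^K}\nu\|_T\ls\|\tilde\nu\|_T\ls K^{1/2}\|\nu\|_T.
\]
So $\omega(2^K)\ls K^{-1/2}2^{2MK}$, and $\beta<2M$.

\emph{Step 3: $\beta<\epsilon$ in the molecular case.} Now \eqref{syn} holds for molecules. Put
\[
g_P=\A\Big(\sum_{k=0}^K4^{-\epsilon k}D_{2^k}(\nu|_{\Delta_P})\Big).
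\]
The $k$-th term contributes only on $2^{k+1}B_P$. Hence $\|g_P\|_{L^2(\X\setminus2^lB_P)}\ls2^{-l\epsilon}s_P\mu(B_P)^{1/2}$ for $l\ge0$,
and $\|g_P\|_2\ls s_P\mu(B_P)^{1/2}$.

Let $R$ run over the cubes of one generation, with side length and diameter smaller than all the $r_{B_P}$. Put
$\phi_P=\sum_R\|g_P\|_{L^2(R)}e_{P,R}$, with disjoint bumps at $(z_R,\ell(R))$ supported in $R$. This sum is finite. Since
$\kappa\le r_{B_P}$ on its support, $\phi_P$ is an $(M,\epsilon)$-molecule of height $Cs_P$ on $B_P$. By \eqref{dyad} and \eqref{syn},
\[
\bigg\|\Big(\sum_R\Big\langle\sum_Pg_P^2\Big\rangle_R\chi_R\Big)^{1/2}\bigg\|_\vp\ls\|\nu\|_T.
\]
Letting $\ell(R)\to0$, we get $\|\sum_{k=0}^K4^{-\epsilon k}D_{2^k}\nu\|_T\ls\|\nu\|_T$. Lemma \ref{l:ap}(ii) gives $\beta<\epsilon$.
\end{proof}

\begin{remark}
For $\X=\R^n$ and $\vp(x,t)=t^p$, we have $\beta=n(1/p-1/2)$; see Section \ref{s6}. Hence the condition $M>n/4$ for $H^1_L$ in
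\cite{HLMMY} cannot be weakened, even to $M\ge n/4$, within the Davies-Gaffney class.
\end{remark}

\subsection{The Lusin area function characterization}

\begin{theorem}\label{t:area}
Let $\vp$ be admissible, and let $a,\tilde a\in\{1\}\cup2\N$ with $a<\tilde a$.

{\rm(i)} If $\alpha<a$, then $\|S_af\|_\vp\sim\|S_{\tilde a}f\|_\vp$ for every operator $L$ and all $f\in\overline{R(L)}$.

{\rm(ii)} If $\mu$ is nonatomic and $\|S_af\|_\vp\ls\|S_{\tilde a}f\|_\vp$ for $L_0$ and all $f\in L^2(\X)$, then $\alpha<a$.

In particular, for nonatomic $\mu$, the Poisson area function characterizes $H_{\vp,L}(\X)$ for all $L$ if and only if $\alpha<1$.
\end{theorem}

\begin{proof}
Part (i) follows from Lemma \ref{l:pi}(ii) and the identities $c_{\tilde a}\Q_af=\Q_a\pi\Q_{\tilde a}f$ and
$c_a\Q_{\tilde a}f=\Q_{\tilde a}\pi\Q_af$.

For (ii), let $f$ be simple and $\tau_0\in(0,1)$. For $\tau\le\tau_0$ we have $\psi_{\tilde a}(\tau)\ls\tau_0\psi_a(\tau)$. Split
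\eqref{S0} at $\tau_0$, and use the polynomial growth of $\omega$ on the upper part. This gives
\[
\|S_af\|_\vp\ls\|S_{\tilde a}f\|_\vp\le C\tau_0\|S_af\|_\vp+C(\tau_0)\|\zeta_f\|_T.
\]
Since $\|S_af\|_\vp<\infty$, a small $\tau_0$ yields $\|S_af\|_\vp\ls\|\zeta_f\|_T$.

Given a discrete $\nu$ and $K\in\N$, choose $f$ so that \eqref{real} holds for all $\tau\ge2^{-K}$. By \eqref{low} and admissibility,
$\|\sum_{k=0}^K4^{-ak}D_{2^{-k}}\nu\|_T\ls\|\nu\|_T$, uniformly in $K$. Lemma \ref{l:ap}(ii) gives $\alpha<a$.
\end{proof}

\section{Applications}\label{s6}

\subsection{Reverse H\"older conditions}

\begin{proposition}\label{p:RH}
{\rm(i)} If $\omega$ is bounded on $(0,1]$, then $\alpha\le0$ and \eqref{D} holds.

{\rm(ii)} Let $\vp$ be a growth function of uniformly upper type $p_1\le1$ with $\vp\in\RH_{(q/p_1)'}$, where $2\le q<\infty$. Then
$\omega(\tau)\ls\tau^{-n(1/2-1/q)}$ for $\tau\le1$. If $q=2$, then also $\beta\le n[q(\vp)/i(\vp)-1/2]$.
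\end{proposition}

\begin{proof}
(i) The bound on $\alpha$ is clear. Let $\Omega=\{\sigma_Q^*>\lambda\sigma(Q)\}$ and $\theta=\mu(\Omega)/\mu(Q)$, and let $R$ run over the
maximal cubes below $Q$ with $\sigma(R)>\lambda\sigma(Q)$. By Lemmas \ref{l:basic}(iii) and \ref{l:geh},
\[
\lambda\theta\|\chi_Q\|_\vp\le\sum_R\|\chi_R\|_\vp\ls\|\chi_\Omega\|_\vp\ls\theta^{(1+\eta)/2}\|\chi_Q\|_\vp.
\]
Thus $\theta\ls\lambda^{-2/(1-\eta)}$, which implies \eqref{D}.

(ii) If $g$ vanishes off $B$ and $\|g\|_q\le s\mu(B)^{1/q}$, then the H\"older and reverse H\"older inequalities give
\begin{equation}\label{hol}
\varrho(g)\ls\int_B[1+(|g|/s)^{p_1}]\vp(x,s)\,d\mu\ls\vp(B,s).
\end{equation}
Let $\|\nu\|_T=1$, decompose $\nu$ by Theorem \ref{t:tent}, and put $g_j=\A D_\tau(\nu|_{\Delta_j})$. Then
$\A D_\tau\nu\le\sum_jg_j$ and $\|g_j\|_2\ls s_j\mu(B_j)^{1/2}$.

For $\tau\le1$, the function $g_j$ vanishes off $2B_j$, and $g_j\ls\tau^{-n/2}s_j$ by \eqref{mono}. So
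$\|g_j\|_q\ls\tau^{-n(1/2-1/q)}s_j\mu(B_j)^{1/q}$, and summing \eqref{hol} proves the first claim.

Now let $q=2$ and $\tau,\lambda\ge1$. Put $\theta_j=\mu(2\tau B_j)/\mu(B_j)\ls\tau^n$. For $q_0>q(\vp)$ and $p_2<i(\vp)$, \eqref{hol} and
\eqref{Aq} give
\begin{equation}\label{big}
\varrho(g_j/\lambda)\ls\vp\big(2\tau B_j,s_j\theta_j^{-1/2}/\lambda\big)\ls\theta_j^{q_0-p_2/2}\lambda^{-p_2}\vp(B_j,s_j).
\end{equation}
Take $\lambda=\tau^{n(q_0/p_2-1/2)}$ and sum over $j$.
\end{proof}

\begin{remark}\label{r:old}
Combining Proposition \ref{p:RH} with the openness of the reverse H\"older classes gives the following.

(i) The hypotheses \eqref{old} imply those of Theorems \ref{t:dual}(i), \ref{t:atom}(i) and \ref{t:area}(i).

(ii) Every growth function has $\alpha<n/2$. So the Poisson characterization holds for all growth functions if $n\le2$. If $n\le4$ and
$\mu$ is nonatomic, the duality for $H_{\vp,L}(\X)$ holds for all $L$ exactly when \eqref{D} holds and $\beta_0<2M$.

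(iii) If $n>2$, the Poisson characterization holds for growth functions in $\RH_{(2^*/I(\vp))'}$, where $2^*=2n/(n-2)$. Example
\ref{ex} with $m=n$ and $\gamma=\gamma_0+p$ shows that this exponent cannot be lowered.
\end{remark}

\subsection{Weighted Hardy spaces}

Let $\vp(x,t)=w(x)t^p$ with $w\in A_\infty$ and $0<p\le1$, and put $r=2/(2-p)$. For $a>0$, consider the following two conditions.
\begin{enumerate}
\item[$(\mathrm G_a)$] There is $b<a$ such that, for all balls $B$ and $\tau\ge1$,
\[
\Big[\frac{w(\tau B)}{w(B)}\Big]^{1/p}\Big[\frac{\mu(B)}{\mu(\tau B)}\Big]^{1/2}\ls\tau^b.
\]
\item[$(\mathrm R_a)$] There is $b\in(0,a)$ such that, for all balls $B$ and $\tau\le1$,
\[
\bigg(\frac1{\mu(B)}\int_B\langle w\rangle_{B(x,\tau r_B)}^r\,d\mu(x)\bigg)^{1/r}\ls\tau^{-bp}\langle w\rangle_B.
\]
\end{enumerate}

\begin{corollary}\label{c:w}
Let $\mu$ be nonatomic and $\vp$ as above. The following statements refer to validity for all operators $L$.

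{\rm(i)} The $M$-atomic characterization holds if and only if $w\in RH_r$ and $(\mathrm G_{2M})$ holds. The $(M,\epsilon)$-molecular
characterization holds if and only if, in addition, $(\mathrm G_\epsilon)$ holds.

{\rm(ii)} The Poisson characterization holds if and only if $(\mathrm R_1)$ holds.

{\rm(iii)} $(H_{\vp,L}(\X))^*=\BMO^M_{\vp,L}$ if and only if $(\mathrm R_2)$, $(\mathrm G_{2M})$ and \eqref{D} hold.
\end{corollary}

\begin{proof}
Condition $(\mathrm G_a)$ says that $\beta_0<a$. If $\omega$ is bounded on $(0,1]$, then \eqref{V} for one cube and the converse of
H\"older's inequality give $w\in RH_r$. If $w\in RH_r$, then $\omega$ is bounded on $(0,1]$ by Proposition \ref{p:RH}. In that case the first
inequality in \eqref{big} gives $\omega(\tau)\ls\sup_B\xi(2\tau B)/\xi(B)$ for $\tau\ge1$, so $\beta=\beta_0$.

It remains to show that $(\mathrm R_a)$ is equivalent to $\alpha<a$. Let $\mathcal D_k(Q)$ consist of the $R\preceq Q$ with
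$\ell(R)=\delta^k\ell(Q)$. Since $w$ is doubling, the inequality in $(\mathrm R_a)$ is equivalent to
\[
\bigg(\sum_{R\in\mathcal D_k(Q)}\langle w\rangle_R^r\frac{\mu(R)}{\mu(Q)}\bigg)^{1/r}\ls\delta^{-kbp}\langle w\rangle_Q.
\]
By H\"older's inequality and its converse, this holds if and only if, for all finite measures $m$,
\begin{equation}\label{scale}
\sum_{R\in\mathcal D_k(Q)}\Big[\frac{m(R)}{\mu(R)}\Big]^{p/2}w(R)\ls\delta^{-kbp}\Big[\frac{m(Q)}{\mu(Q)}\Big]^{p/2}w(Q).
\end{equation}
If $b>\alpha$, then \eqref{scale} follows from Lemma \ref{l:ap}(i), applied with $\tau=\delta^k$ to the measure $m|_Q$ placed at the level
$\ell(Q)$. Conversely, if \eqref{scale} holds with $b<a$, then multiplying by $\delta^{kap}$ and summing over $k$ gives \eqref{trace}. Hence
$\alpha<a$ by Proposition \ref{p:loc}. Now apply Theorems \ref{t:dual}, \ref{t:atom} and \ref{t:area}.
\end{proof}

\begin{example}\label{ex}
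Let $\X=\R^m\times\R^{n-m}$ with Lebesgue measure, $1\le m\le n$, and let $w(x)=|x'|^{-\gamma}$ with $x'\in\R^m$ and $\gamma<m$. Put
$\gamma_0=m(1-p/2)$ and $\gamma_-=\max\{-\gamma,0\}$. We have $\langle w\rangle_{B(x,t)}\sim(t+|x'|)^{-\gamma}$. Consequently $w\in RH_r$ if
and only if $\gamma<\gamma_0$, and
\[
\beta_0=\frac{n+\gamma_-}p-\frac n2.
\]
The best constant in the inequality of $(\mathrm R_a)$ at a given $\tau$ is comparable to $\tau^{-\max\{\gamma-\gamma_0,0\}}$, with an extra
logarithmic factor if $\gamma=\gamma_0$. So $(\mathrm R_a)$ holds if and only if $\gamma<\gamma_0+ap$.

For \eqref{D}, only balls with $|x_B'|\le3r_B$ matter. On such a ball, the supremum in \eqref{D} is comparable to
$\max\{r_B^e,|x'|^e\}$, where $e=(n-\gamma)/p-n$. Thus \eqref{D} holds if and only if $e>-m/2$, that is,
$\gamma<\gamma_0+(n-m)(1-p)$.

This gives the three ranges stated in Section \ref{s1}. In the atomic and the duality theorems, the exact condition on $M$ is $2M>\beta_0$.
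By comparison, \eqref{old} requires $2M>(n+n\gamma_-/m)/p-n/2$, which is more restrictive when $\gamma<0$ and $m<n$.

For $m=n$ and $\gamma=\gamma_0$, the Poisson characterization holds and the duality fails. For $n=5$, $m=3$, $p=1/2$, $\gamma=11/4$ and
$M\ge4$, the duality holds and the Poisson characterization fails. In both cases the atomic characterization fails for every $M$.
\end{example}

\end{document}
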